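# Szegő Limit Theorems for Complex Measures of Arbitrary Modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons found the limits of bordered Toeplitz determinants for complex measures that satisfy an angle condition, and asked which measures do. We determine exactly which phases give these limits for every modulus, and which give them for some modulus. We answer the same two questions for Lyons's condition itself. Apart from a borderline class, a phase that does not work for every modulus makes even Szegő's original quotient unbounded for a generic modulus.

## 1. Introduction

Let $\mu$ be a complex measure with infinite support on $\mathbb T:=\mathbb R/\mathbb Z$, and let $\lambda$ be Lebesgue measure. Put $e_k(t):=e^{2\pi ikt}$, $(f,g)_\mu:=\int f\bar g\,d\mu$, and
$$D_n(\mu):=\det[(e_j,e_k)_\mu]_{0\le j,k<n}.$$
Write $\mu=h|\mu|$, and let $w$ be the density of the absolutely continuous part of $|\mu|$. We call $h$ the **phase** and $w$ the **modulus**. For $\mu\ge0$, the first Szegő limit theorem says that
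$$D_{n+1}(\mu)/D_n(\mu)\to \mathsf{GM}(w):=\exp\int\log w\,d\lambda .$$

Bump and Diaconis (2002) and Tracy and Widom (2002) found the corresponding limits for other minors. Lyons (2003) allowed arbitrary **borders** $f_0,\dots,f_r,g_0,\dots,g_r$. Set $(p_j,q_j):=(f_j,g_j)$ for $j\ge0$ and $(p_j,q_j):=(e_j,e_j)$ for $j<0$, and consider
$$\lim_{n\to\infty}D_n(\mu)^{-1}\det[(p_j,q_k)_\mu]_{-n\le j,k\le r}.\tag{1.1}$$
Lyons evaluated this for all positive $\mu$. To state his result for complex $\mu$, let $\mathcal P_n$ be the span of $e_0,\dots,e_{n-1}$, and let $P_+$ be the Riesz projection.

**Theorem 1.1 (Lyons).** *Let $\mu=\psi\bar\varphi\lambda$, where $\varphi,\psi\in H^2$ are outer and*
$$\liminf_{n\to\infty}\ \inf_{0\ne x\in\mathcal P_n}\ \sup_{0\ne y\in\mathcal P_n}\frac{|(\varphi x,\psi y)_\lambda|}{\|\varphi x\|_\lambda\|\psi y\|_\lambda}>0.\tag{L}$$
*For borders in $L^2(|\varphi|^2+|\psi|^2)$, the limit (1.1) equals*
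$$\det\Big[\int P_+(f_j\bar\varphi)\,\overline{P_+(g_k\bar\psi)}\,d\lambda\Big]_{0\le j,k\le r}.\tag{1.2}$$

Lyons verified (L) for bounded factors with uniformly invertible finite sections, and when $\varphi/\psi$ is a polynomial without zeros in the closed disc. He asked for a characterization.

We allow all borders in $L^2(|\mu|)$. Our main result (Theorem 5.1) is that (1.1) exists for all borders and every modulus with $\mathsf{GM}(w)>0$ if and only if
$$h=e^{i(u+v)},\qquad u\text{ real and continuous on }\mathbb T,\quad v\text{ real},\quad\|v\|_\infty<\pi/2.\tag{1.3}$$
For such phases $\mu$ may have a singular part, and the limit is (1.2). Any other phase fails for a Baire-generic modulus, and works for some modulus exactly when its Toeplitz operator is invertible. We also prove the following.

- Outside a borderline class, the failure is already visible in $D_{n+1}/D_n$ (Theorem 5.2).
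- For moduli in $A_\infty$, it suffices that $u\in\mathrm{VMO}$ (Theorem 4.1).
- Some pair with $\varphi/\psi=\sigma$ satisfies (L) iff $|\sigma|^2\in A_2$. Every such pair does iff $\sigma^{\pm1}$ are bounded and $\sigma/|\sigma|$ has the form (1.3) (Theorem 6.1).

Condition (1.3) is local sectoriality with index zero, which has a long history as a sufficient condition. Szegő asymptotics were obtained for sectorial symbols by Kreĭn and Spitkovsky (1983) and for locally sectorial symbols by Spitkovsky (1985, 1986). We have not been able to compare their exact hypotheses with ours, and we claim no novelty for the sufficiency of (1.3) for $D_{n+1}/D_n$ when $\mu\ll\lambda$. Bounded symbols that are locally sectorial over $QC$ are treated in Böttcher and Silbermann (2006, Chapter 7). Treil (1987) showed that an invertible Toeplitz operator can have unstable finite sections. Duits and Kozhan (2019) treat rough positive measures multiplied by smooth or continuous sectorial factors. The bordered and modified determinants of Gharakhloo (2024) and Petrov (2026) are studied for smooth nonvanishing symbols. We know of no earlier form of the converse statements or of the $A_\infty$ theorem.

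Our answer to Lyons's question is complete as far as it can be given in terms of $\varphi/\psi$, or of $h$, alone. Between the two extremes the answer depends on the modulus, and there we have no explicit test for every individual measure. We do not treat higher dimensions.

Section 2 collects the classical facts that we use. Section 3 reduces (1.1) to a stability property, Section 4 gives sufficient conditions for it, and Section 5 gives the converses. Section 6 returns to (L). One approximation lemma is deferred to the appendix.

## 2. Notation, Hardy Spaces and Weights

Write $P_-:=I-P_+$, let $T(h):=P_+h|_{H^2}$, and let $\tilde u$ denote the conjugate function of $u$. An outer function may carry a unimodular constant and need not be integrable. By Smirnov's theorem, if the product of an $H^1$ function and an outer function lies in $L^p$, then it lies in $H^p$. The classes $A_2$, $A_\infty$ and VMO have their usual meanings.

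The following facts can be found in Garnett (1981) and Böttcher and Silbermann (2006).

**(A)** (Szegő, Kolmogorov, Kreĭn.) Let $\nu=w\lambda+\nu_s\ge0$ with $\nu_s$ singular. If $\mathsf{GM}(w)=0$, the analytic polynomials are dense in $L^2(\nu)$. Otherwise their closure is $W^{-1}H^2\oplus L^2(\nu_s)$, where $W$ is outer and $|W|^2=w$. In the latter case each Taylor coefficient is a bounded functional on this closure.

**(B)** (Helson–Szegő, Hunt–Muckenhoupt–Wheeden.) For an integrable weight $U>0$, these are equivalent: $P_+$ is bounded on $L^2(U)$; $U\in A_2$; $\log U=u+\tilde v$ with $u\in L^\infty$ and $\|v\|_\infty<\pi/2$. The partial sum operators $P_n:=P_+-e_nP_+e_{-n}$ are then uniformly bounded on $L^2(U)$ and on $L^2(1/U)$.

**(C)** (Widom, Devinatz.) For unimodular $h$, the operator $T(h)$ is invertible iff $h=e^{i\theta}$, where $\theta=\text{const}+\tilde u+v$ with $u,v$ real, $u\in L^\infty$ and $\|v\|_\infty<\pi/2$.

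**(D)** (Sarason, Hartman.) Real VMO functions have the form $u_1+\tilde u_2$ with $u_1,u_2$ continuous. If $c\in \mathrm{VMO}\cap L^\infty$, then $P_-c|_{H^2}$ is compact.

Let $\mathcal H$ be the class of phases in (C), and $\mathcal C$ the class (1.3). By (B), $h\in\mathcal H$ iff $h=\bar\sigma/|\sigma|$ for an outer $\sigma$ with $|\sigma|\in A_2$; one may take $\sigma=\exp(\tilde\theta-i\theta)$. Approximation by trigonometric polynomials shows that $\mathcal C\subset\mathcal H$. By (D), the phase in (1.3) still lies in $\mathcal H$ if $u$ is only in VMO.

The **cluster set** $C_t$ of $h$ consists of those $\zeta$ for which $\{s:|s-t|<\delta,\ |h(s)-\zeta|<\delta\}$ has positive Lebesgue measure for every $\delta>0$. It is compact and nonempty.

**Lemma 2.1.** *If $0\notin\operatorname{conv}C_t$ for every $t$, then $h\in e_m\mathcal C$ for some $m\in\mathbb Z$. If $m\neq0$, then $h\notin\mathcal H$.*

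*Proof.* Near each point, $\operatorname{Re}(\bar\kappa h)$ is bounded below by a positive number for some constant $\kappa$. A partition of unity gives a continuous $c$ with $\operatorname{Re}(\bar ch)\ge\delta>0$ a.e. Then $c$ has no zeros, and we write $c/|c|=e_me^{iu}$. For $h_0\in\mathcal C$ and $m>0$, the operator $T(e_mh_0)=T(h_0)T(e_m)$ is not onto. For $m<0$, take adjoints. ∎

## 3. Stable Measures

Put $\nu:=|\mu|$ and
$$\epsilon_n(\mu):=\inf_{0\ne x\in\mathcal P_n}\ \sup_{0\ne y\in\mathcal P_n}\frac{|(x,y)_\mu|}{\|x\|_\nu\|y\|_\nu}.$$
Call $\mu$ **stable** if $\liminf\epsilon_n(\mu)>0$. The number $\epsilon_n$ does not change if $\mathcal P_n$ is replaced by $V_n:=e_{-n}\mathcal P_n$.

**Theorem 3.1.** *The measure $\mu$ is stable iff $D_n(\mu)\ne0$ for all large $n$ and (1.1) exists for all borders in $L^2(|\mu|)$. Suppose that $\mu$ is stable. If $\mathsf{GM}(w)=0$, the limit is $0$. If $\mathsf{GM}(w)>0$, then $h\in\mathcal H$, there are outer $\varphi,\psi$ with*
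$$hw=\psi\bar\varphi,\qquad|\varphi/\psi|\in A_2,\tag{3.1}$$
*and for any such pair the limit is (1.2).*

**Remark 3.2.** The functions $\varphi,\psi$ need not lie in $H^2$. With $U:=|\varphi/\psi|$, we have $f_j\bar\varphi\in L^2(1/U)$ and $g_k\bar\psi\in L^2(U)$, so (1.2) is defined by (B). For $r=0$ and $f_0=g_0=1$ it equals $\psi(0)\overline{\varphi(0)}$, whose absolute value is $\mathsf{GM}(w)$.

*Proof of Theorem 3.1.* The first assertion is the usual criterion for projection methods, and we follow Lyons's use of row operations. Let $\Pi_n$ and $\Pi$ be the orthogonal projections of $L^2(\nu)$ onto $V_n$ and $V:=\overline{\bigcup V_n}$. Put $A_n:=\Pi_nh|_{V_n}$ and $A:=\Pi h|_V$.

If $D_n\neq0$, let $E_n:=A_n^{-1}\Pi_nh$. Then $E_nf$ is the element of $V_n$ with $(f-E_nf,y)_\mu=0$ for all $y\in V_n$. Row operations turn the quotient in (1.1) into
$$\det[(f_j-E_nf_j,g_k)_\mu]_{0\le j,k\le r}.\tag{3.2}$$
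Multiplication by $h$ is unitary, so $\|E_n\|=\|A_n^{-1}\|=1/\epsilon_n$. If (3.2) converges for $r=0$ and all borders, the uniform boundedness principle gives stability.

Conversely, let $\mu$ be stable. Strong convergence of $A_n\Pi_n$ and $A_n^*\Pi_n$ shows that $A$ and $A^*$ are bounded below on $V$, so $A$ is invertible. For $x\in V$,
$$A_n^{-1}\Pi_nAx-\Pi_nx=A_n^{-1}(\Pi_nAx-A_n\Pi_nx)\to0.$$
Hence $E_nf\to Ef$, where $Ef$ is the unique element of $V$ with $(f-Ef,y)_\mu=0$ for all $y\in V$. Thus (3.2) converges. If $\mathsf{GM}(w)=0$, then $E=I$ by (A).

Let $\mathsf{GM}(w)>0$. By (A), $V=\overline{e_1W^{-1}H^2}\oplus L^2(\nu_s)$, where the bar is complex conjugation. So $A$ is antiunitarily equivalent to the direct sum of $T(\bar h)$ and a unitary operator, whence $h\in\mathcal H$. Write $h=\bar\sigma/|\sigma|$ as in Section 2. Taking $\psi$ outer with $|\psi|^2=w/|\sigma|$ and $\varphi:=\sigma\psi$ gives (3.1).

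Given (3.1), put $F:=P_+(f\bar\varphi)$. We claim that
$$f-Ef=F/\bar\varphi\quad\lambda\text{-a.e.},\qquad f-Ef=0\quad\nu_s\text{-a.e.}\tag{3.3}$$
Let $R$ be the function defined by the right-hand sides. It lies in $L^2(\nu)$, because $|R|^2w=|F|^2/U$. By Smirnov's theorem,
$$W\,\overline{(f-R)}=(W/\varphi)\,\overline{P_-(f\bar\varphi)}\in e_1H^2,$$
so $f-R\in V$. The same theorem gives $Rhw=F\psi\in H^1$, so $(R,e_k)_\mu=0$ for $k<0$. This proves (3.3).

Finally, $(f-Ef,g)_\mu=\int F\,\overline{g\bar\psi}\,d\lambda$. We may replace $g\bar\psi$ by $P_+(g\bar\psi)$ here, since the operators $P_+$ on $L^2(U)$ and on $L^2(1/U)$ are adjoint to each other. ∎

## 4. Sectorial Phases

**Theorem 4.1.** *The measure $\mu$ is stable in each of the following cases. In (a) and (b), $h=e^{i(u+v)}$ with $u,v$ real and $|v|\le\gamma<\pi/2$, $|\mu|$-a.e.*

*(a) The function $u$ is continuous and $\mathsf{GM}(w)>0$; or $u$ is constant and $w$ is arbitrary.*

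*(b) We have $\mu\ll\lambda$, $w\in A_\infty$ and $u\in\mathrm{VMO}$.*

*(c) We have $\mu=c\bar\sigma\lambda$, where $c>0$ is continuous, $\sigma$ is outer and $|\sigma|\in A_2$.*

**Remark 4.2.** Case (a) allows singular parts and includes every positive measure. In case (b) the modulus may vanish or be unbounded; for example, every integrable product of powers of distances to finitely many points is allowed.

The proof examines the two ends of $\mathcal P_n$ separately, as is customary for finite sections since the work of Silbermann. Call a sequence $x_n\in\mathcal P_n$, indexed by infinitely many $n$, **interior** if it is bounded in $L^2(\nu)$ and, for every fixed $k\ge0$, both $\hat x_n(k)\to0$ and $\hat x_n(n-1-k)\to0$. For bounded $c$, consider the property
$$\operatorname{dist}_{L^2(\nu)}(cx_n,\mathcal P_n)\to0\quad\text{for every interior sequence}.\tag{4.1}$$

**Lemma 4.3.** *Let $\mu$ be stable with $\mathsf{GM}(w)>0$. Suppose that $c$ and $1/c$ are bounded, $c$ satisfies (4.1), and the phase of $c\mu$ lies in $\mathcal H$. Then $c\mu$ is stable.*

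*Proof.* The norms given by $|c\mu|$ and $\nu$ are equivalent. If $c\mu$ is not stable, there are $x_n\in\mathcal P_n$, along a subsequence, with $\|x_n\|_\nu=1$ and
$$\sup\{|(x_n,y)_{c\mu}|:y\in\mathcal P_n,\ \|y\|_\nu\le1\}\to0.$$
Any weak limit point $x$ lies in the closure of the analytic polynomials and satisfies $(x,y)_{c\mu}=0$ for all $y$ in that closure. By (A) and (C), $x=0$. Hence $\hat x_n(k)\to0$ for each $k$. The same argument applies to $e_{n-1}\bar x_n$ and the conjugate measure, so $(x_n)$ is interior.

Choose $z_n\in\mathcal P_n$ with $\|cx_n-z_n\|_\nu\to0$. Then $(z_n,y)_\mu\to0$ uniformly over the same $y$. Stability of $\mu$ gives $\|z_n\|_\nu\to0$, which contradicts $\|x_n\|_\nu=1$. ∎

**Lemma 4.4.** *Property (4.1) holds if $c$ is continuous. It also holds if $\nu=w\lambda$ with $w\in A_\infty$ and $c\in\mathrm{VMO}\cap L^\infty$.*

For continuous $c$, uniform approximation reduces us to a trigonometric polynomial, say of degree $m$. Deleting the first and last $m$ terms of $x_n$ changes it by $o(1)$, and the product of the result with $c$ lies in $\mathcal P_n$. The second assertion is proved in the appendix.

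*Proof of Theorem 4.1.* The measure $e^{iv}\nu$ is stable, because $\operatorname{Re}(x,x)_{e^{iv}\nu}\ge\cos\gamma\,\|x\|_\nu^2$. This settles constant $u$. The two lemmas with $c:=e^{iu}$ give the rest of (a) and give (b); recall that $A_\infty$ weights have $\mathsf{GM}(w)>0$.

By the same lemmas, it suffices to prove (c) for $c=1$. Put $U:=|\sigma|$. Given $x\in\mathcal P_n$, let $z:=P_n(xU)$ and $y:=P_n(z/\sigma)$. By (B),
$$\|y\|_U\le C\|z\|_{1/U}\le C^2\|x\|_U.$$
Comparing Taylor coefficients gives $P_n(\sigma y)=z$. Therefore
$$(x,y)_\mu=(x,\sigma y)_\lambda=(x,z)_\lambda=\|x\|_U^2.\qquad∎$$

## 5. Generic Moduli

Let $\mathcal W$ be the set of $w\ge0$ with $w,\log w\in L^1(\lambda)$. It is complete in the metric $\|w-w'\|_1+\|\log w-\log w'\|_1$. Fix a measurable phase $h$, and let $\mathcal W(h)$ be the set of $w\in\mathcal W$ for which $hw\lambda$ is stable. By Theorem 3.1, these are the moduli for which (1.1) exists for all borders.

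**Theorem 5.1.**

*(a) If $h\in\mathcal C$, then $\mathcal W(h)=\mathcal W$.*

*(b) If $h\in\mathcal H\setminus\mathcal C$, then $\mathcal W(h)$ is dense and meager.*

*(c) If $h\notin\mathcal H$, then $\mathcal W(h)$ is empty.*

**Theorem 5.2.** *Suppose that $0$ is an interior point of $\operatorname{conv}C_t$ for some $t$, or that $h\in e_m\mathcal C$ with $m\ne0$. Then for all $w$ outside a meager subset of $\mathcal W$, no $D_n(hw\lambda)$ vanishes and*
$$\limsup_{n\to\infty}|D_{n+1}(hw\lambda)/D_n(hw\lambda)|=\infty.$$
*Consequently, if $0$ lies on the boundary of no $\operatorname{conv}C_t$, then $D_{n+1}/D_n$ converges for every $w\in\mathcal W$ iff $h\in\mathcal C$.*

**Remark 5.3.** If $h$ has one-sided limits everywhere, invertibility of $T(h)$ excludes antipodal jumps (Böttcher and Silbermann 2006, Chapter 2). By Lemma 2.1, case (b) of Theorem 5.1 then cannot occur. So for such $h$ and each individual $w\in\mathcal W$, the measure $hw\lambda$ is stable iff $h\in\mathcal C$.

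Case (b) does occur for $h(t)=\exp(i\log\log(10/|t|))$, $|t|\le1/2$. This phase works for every $A_\infty$ modulus, yet its quotient is unbounded for a generic modulus.

**Remark 5.4.** The borderline exception in Theorem 5.2 is needed. Let $h(t)=e^{\pi it}$ for $|t|<1/2$, so that $h\notin\mathcal C$. We show that $R_n:=D_{n+1}/D_n\to\mathsf{GM}(w)$ for every $w\in\mathcal W$.

Put $U:=2w\cos\pi t$. Then $(1+\bar e_1)\mu=U\lambda=2\operatorname{Re}\mu$ and $\mathsf{GM}(U)=\mathsf{GM}(w)$; in particular $D_n\neq0$. Take $p_n\in1+e_1\mathcal P_n$ with $(p_n,y)_\mu=0$ for $y\in e_1\mathcal P_n$. Then $R_n=(p_n,q)_\mu$ for every $q\in1+e_1\mathcal P_n$. The choices $q=p_n$ and $q=1+e_1$ give
$$\operatorname{Re}R_n=\tfrac12\|p_n\|_U^2,\qquad R_n=(p_n,1)_U.$$
So $p_n$ is bounded in $L^2(U)$. The choice $y=(1+e_1)e_k$ gives $(p_n,e_k)_U=0$ for $1\le k<n$. Hence every weak limit point of $p_n$ is Szegő's extremal function for $U$, and $R_n\to\mathsf{GM}(U)$.

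Both proofs use the fact that point masses can be added at small cost. Suppose that $b_k\ge0$ has bounded integral and is supported on a set $B_k$ with $\lambda(B_k)\to0$. By Jensen's inequality,
$$\|\log(w+b_k)-\log w\|_1\le\lambda(B_k)\log\frac{\|w+b_k\|_1}{\lambda(B_k)}+\int_{B_k}|\log w|\,d\lambda\to0.\tag{5.1}$$
Now take finitely many points $s_j$, values $\zeta_j\in C_{s_j}$ and masses $m_j\ge0$. Spread $m_j$ over a small set near $s_j$ on which $h$ is close to $\zeta_j$. This produces $w_k\in\mathcal W$ whose distance from $w$ tends to $\sum m_j$, such that, weakly,
$$w_k\lambda\to w\lambda+\sum m_j\delta_{s_j},\qquad hw_k\lambda\to hw\lambda+\sum m_j\zeta_j\delta_{s_j}.\tag{5.2}$$
We shall also use the peak polynomials
$$y_n(s):=\big((1+e_1(s-t))/2\big)^{n-1}\in\mathcal P_n.$$
They satisfy $y_n(t)=1$ and $\|y_n\|_w\to0$ for every integrable $w$.

*Proof of Theorem 5.1.* Parts (a) and (c) are contained in Theorems 4.1 and 3.1. In (b), write $h=\bar\sigma/|\sigma|$ with $|\sigma|\in A_2$. By Theorem 4.1(c), $\mathcal W(h)$ contains $c|\sigma|$ for every continuous $c>0$. These moduli are dense, as one sees by truncating $w/|\sigma|$ above and below and then approximating boundedly a.e.

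By Lemma 2.1, $0\in\operatorname{conv}C_t$ for some $t$. The set $\mathcal W(h)$ is the union of the closed sets
$$\{w:\epsilon_n(hw\lambda)\ge1/M\text{ for all }n\ge M\},\qquad M\in\mathbb N.$$
Suppose one of them contains a ball about $w$. Apply (5.2) with every $s_j=t$, with $\sum m_j\zeta_j=0$, and with $m:=\sum m_j>0$ small. In the limit we obtain, for $n\ge M$ and $x\in\mathcal P_n$,
$$M^{-1}\big(\|x\|_w^2+m|x(t)|^2\big)^{1/2}\le\sup_{0\neq y\in\mathcal P_n}\frac{|(x,y)_{hw\lambda}|}{\|y\|_w}\le\|x\|_w.$$
This is false for $x=y_n$ and large $n$. ∎

*Proof of Theorem 5.2.* The last sentence follows from the first, together with Lemma 2.1 and Theorem 5.1(a).

Add masses at $n$ distinct points as in (5.2). Then $D_n$ is a nonzero polynomial in the masses, since the coefficient of their product is a nonzero multiple of a Vandermonde determinant. Hence the open set $\{w:D_n(hw\lambda)\ne0\}$ is dense. It remains to show that, for each $M$, the inequalities
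$$|D_{n+1}|\le M|D_n|\qquad(n\ge M)\tag{5.3}$$
cannot hold throughout a ball of $\mathcal W$. Suppose that they do.

**Case 1: $0$ is interior to $\operatorname{conv}C_t$.** Multiply the center of the ball by $\min(1,|s-t|/\delta)^6$ with $\delta$ small. This gives an interior point $w$ of the ball with
$$\|y_n\|_w^2=O(n^{-3}).\tag{5.4}$$
Call a measure $\mu=hw\lambda+\sum m_j\zeta_j\delta_{s_j}$ **near** if $m_j\ge0$, $\zeta_j\in C_{s_j}$ and $\sum m_j<\rho$. By (5.2) and the hypothesis on $C_t$, we can fix $\rho>0$ so that (5.3) holds for $\mu+\zeta\delta_t$ whenever $\mu$ is near and $\zeta\in\mathbb C$ satisfies $|\zeta|<\rho$.

Fix $n\ge M$. When $D_n(\mu)\ne0$, define $K(\cdot,s)\in\mathcal P_n$ by $(K(\cdot,s),y)_\mu=\overline{y(s)}$ for $y\in\mathcal P_n$. Adding $\zeta\delta_s$ to $\mu$ is a rank-one change of the matrix. It multiplies $D_n$ by $1+\zeta K(s,s)$ and changes $K(t,t)$ by
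$$-\frac{\zeta K(s,t)K(t,s)}{1+\zeta K(s,s)}.\tag{5.5}$$
A Toeplitz matrix and its inverse are symmetric about the antidiagonal. Therefore $K(s,t)=e_{n-1}(s-t)K(t,s)$, and so $|K(s,t)|=|K(t,s)|$.

We claim that
$$|K(t,t)|\le1/\rho\quad\text{whenever }\mu\text{ is near and }D_n(\mu)\ne0.\tag{5.6}$$
Write $D_n(\mu+\zeta\delta_t)=D_n(\mu)+\zeta D_n'(\mu)$. If (5.6) fails, then $D_n(\mu+\zeta\delta_t)=0$ for some $|\zeta|<\rho$. By (5.3), $D_{n+1}(\mu+\zeta\delta_t)=0$ too, so
$$D_{n+1}D_n'-D_nD_{n+1}'=0.$$
The same holds after adding any sufficiently small masses at $n+1$ further distinct points, with phases in their cluster sets. The left side is a polynomial in these masses, so it vanishes for all complex masses. Its homogeneous part of degree $2n$ is the same expression for the measure made of the $n+1$ new atoms alone. When that measure is positive, the expression equals $-D_nD_{n+1}|\pi_n(t)|^2$, where $\pi_n$ is its orthonormal polynomial of degree $n$. This is nonzero, because the zeros of $\pi_n$ lie in the open disc. The contradiction proves (5.6).

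By Carathéodory's theorem, there are at most $2n$ distinct nodes $s_j$ and weights $\tau_j>0$ with
$$\sum\tau_j|x(s_j)|^2=\|x\|_w^2\qquad(x\in\mathcal P_n).$$
There are necessarily at least $n$ nodes. Choose $\zeta_j\in C_{s_j}$ and put $\beta:=\rho/(3\|w\|_1)$. Let the $m_j$ be independent and uniform on $[0,\beta\tau_j]$. The resulting measure $\mu$ is near, and $D_n(\mu)\neq0$ almost surely.

We use the one-variable averaging familiar from Aizenman and Molchanov (1993). Given the other masses, $D_n(\mu)=a+bm_j$ and $|K(s_j,s_j)|=|b/(a+bm_j)|$. Hence
$$\mathbf P\big[\beta\tau_j|K(s_j,s_j)|>5n\big]\le\frac2{5n}.$$
We may therefore fix the masses so that $D_n(\mu)\ne0$ and $\beta\tau_j|K(s_j,s_j)|\le5n$ for all $j$.

Adding a further mass $m\le\beta\tau_j$ at $s_j$, with phase $\zeta_j$, leaves the measure near. So (5.5) and (5.6) give
$$m|K(s_j,t)|^2\le(2/\rho)\,|1+m\zeta_jK(s_j,s_j)|$$
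for all but at most one such $m$, and then for all of them by continuity. Take $m=\beta\tau_j$ and sum over $j$ to obtain
$$\|K(\cdot,t)\|_w^2\le\frac{4n(1+5n)}{\beta\rho}.$$
Together with (5.4), this gives
$$1=|(K(\cdot,t),y_n)_\mu|\le(1+\beta)\,\|K(\cdot,t)\|_w\,\|y_n\|_w=O(n^{-1/2}),$$
which is impossible for large $n$.

**Case 2: $h=e_mh_0$ with $h_0\in\mathcal C$ and $m\ne0$.** By conjugation we may assume $m\ge1$. Let $w$ be the center of the ball. The measure $\mu:=h_0w\lambda$ is stable. By (3.3), the functions $X_j^N:=e_j-E_Ne_j$ converge in $L^2(w)$ to $X_j:=P_+(e_j\bar\varphi)/\bar\varphi$. For $j\ge0$, $X_j$ is $X_0$ times a monic polynomial of degree $j$, and $X_0\neq0$ a.e.

By linear independence, there is $\xi\in L^\infty$ such that the numbers $b_i:=\int X_0^2\,\xi\,e_i\,d\mu$, $0\le i<2m$, satisfy $b_m=1$ and $b_i=0$ otherwise. For small $\eta>0$, put
$$\mu':=\big(1+2\eta\operatorname{Re}(\xi\bar e_{N+1})\big)\mu.$$
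Its modulus lies in our ball for all $N$, once $\eta$ is small enough.

Let $n\in\{N,N+1\}$ with $N$ large. By stability, the projection $E_n'$ for $\mu'$ exists and equals $E_n+O(\eta)$ in norm, uniformly in $N$. Shifting indices exhibits $D_{n+m}(e_m\mu')$ as a bordered determinant. So (3.2) gives
$$D_{n+m}(e_m\mu')=\pm D_n(\mu')\det S_n,\qquad S_n:=\big[(e_j-E_n'e_j,\ e_{-n-1-k})_{\mu'}\big]_{0\le j,k<m}.$$
The map $x\mapsto e_{-n-1}\bar x$ preserves $V_n$. Hence
$$(S_n)_{jk}=\int(e_j-E_n'e_j)\,X_k^n\,e_{n+1}\,d\mu'=\int X_j^nX_k^n\,e_{n+1}\,d\mu'+O(\eta^2).$$
For the last step, note that $(E_n-E_n')e_j$ lies in $V_n$, has norm $O(\eta)$, and has integral zero against $X_k^ne_{n+1}\,d\mu$. The Riemann–Lebesgue lemma now gives, for $l=0,1$ and $N\to\infty$,
$$(S_{N+l})_{jk}=\eta\int X_jX_k\,\xi\,e_l\,d\mu+O(\eta^2)+o(1).$$
By triangular row and column operations, the matrix of these integrals has determinant $\det[b_{j+k+l}]_{0\le j,k<m}$. This is $0$ for $l=0$ and $\pm1$ for $l=1$. Thus
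$$\det S_N=O(\eta^{m+1})+o(1),\qquad|\det S_{N+1}|=\eta^m+O(\eta^{m+1})+o(1).$$
Also $|D_{N+1}(\mu')/D_N(\mu')|=\mathsf{GM}(w)+O(\eta)+o(1)$. Choosing first $\eta$ small and then $N$ large violates (5.3) at the index $N+m$. ∎

## 6. Pairs of Outer Functions

Fix an outer function $\sigma$. Up to a common unimodular factor, the pairs of outer $\varphi,\psi\in H^2$ with $\varphi/\psi=\sigma$ are parametrized by $\omega:=|\varphi|^2+|\psi|^2\in\mathcal W$.

**Theorem 6.1.**

*(a) If a pair with ratio $\sigma$ satisfies (L), then $\psi\bar\varphi\lambda$ is stable and $|\sigma|^2\in A_2$. Conversely, if $|\sigma|^2\in A_2$, then the pair $(\sigma,1)$ satisfies (L).*

*(b) Every pair with ratio $\sigma$ satisfies (L) iff $\sigma$ and $1/\sigma$ are bounded and $\sigma/|\sigma|\in\mathcal C$. Otherwise (L) holds only for a meager set of $\omega$.*

**Remark 6.2.** Since $|\sigma|^2\in A_2$ implies $|\sigma|\in A_2$, part (a) shows that Theorem 3.1 contains Theorem 1.1 and extends it to all borders in $L^2(|\varphi\psi|)$. Stability is strictly weaker than (L). For $\sigma=(1-e_1)^\gamma$ with $1/2\le\gamma<1$, no pair satisfies (L), while every pair gives a stable measure by Theorem 4.1(a).

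**Remark 6.3.** Part (b) applies to every $\sigma$ in the disc algebra without zeros in the closed disc, which extends Lyons's result for polynomials. For rational $\sigma$, an individual pair satisfies (L) iff $\sigma$ has no zero or pole on the circle.

*Proof of Theorem 6.1.* (a) Let $\mu:=\psi\bar\varphi\lambda$, and suppose the infimum in (L) is at least $\epsilon$ for large $n$. That infimum is the least singular value of a square matrix, so it is symmetric in $\varphi$ and $\psi$. It is also unchanged by conjugation and by shifts. We have
$$(x,y)_\mu=(\psi x,\varphi y)_\lambda=(\bar\varphi x,\bar\psi y)_\lambda.$$
The first expression shows that $\|E_n\|\le1/\epsilon$ on $L^2(|\psi|^2)$. The second gives the same bound on $L^2(|\varphi|^2)$. By interpolation with change of measure (Stein and Weiss 1958), $\|E_n\|\le1/\epsilon$ on $L^2(|\varphi\psi|)$. Thus $\mu$ is stable.

The operators $k\mapsto\bar\varphi E_n(k/\bar\varphi)$ are uniformly bounded on $L^2(\lambda)$. They vanish on $H^2$ and fix $\bar\varphi V_n$. By Beurling's theorem they converge strongly to $P_-$. Put $U:=|\sigma|^{-2}$. The bound on $L^2(|\psi|^2)$ and Fatou's lemma give
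$$\|P_-k\|_U\le\epsilon^{-1}\|k\|_U\qquad\big(k\in L^2(\lambda)\cap L^2(U)\big).$$
Apply this to the identity $\hat k(0)=e_1P_-(e_{-1}k)-P_-k$, with $k$ the indicator of a set of positive measure on which $U$ is bounded. It follows that $U\in L^1$. By (B), $U\in A_2$, and so $|\sigma|^2\in A_2$.

Conversely, let $|\sigma|^2\in A_2$ and $y\in\mathcal P_n$. Then $x:=P_n(y/\sigma)$ satisfies $\|\sigma x\|_\lambda\le C\|y\|_\lambda$ and $(\sigma x,y)_\lambda=\|y\|_\lambda^2$. This is (L) for $(\sigma,1)$.

(b) If $\sigma^{\pm1}$ are bounded, the weights $|\varphi|^2$, $|\psi|^2$ and $|\varphi\psi|$ are comparable, so (L) is equivalent to stability. The phase is $\bar\sigma/|\sigma|$, and $\omega\mapsto|\varphi\psi|$ is a homeomorphism of $\mathcal W$. Theorem 5.1 gives the assertion.

By symmetry, it remains to treat unbounded $\sigma$. Choose sets $B_k$ of positive measure, shrinking to a point $t$, on which $|\sigma|\ge k$. Suppose that the infimum in (L) is at least $1/M$ for all $n\ge M$ throughout a ball about $\omega$. By (5.1), the ball contains $\omega+m\mathbf 1_{B_k}/\lambda(B_k)$ for small $m>0$ and large $k$. The corresponding pairs satisfy, weakly,
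$$|\varphi_k|^2\lambda\to|\varphi|^2\lambda+m\delta_t,\qquad|\psi_k|^2\lambda\to|\psi|^2\lambda,\qquad\psi_k\bar\varphi_k\lambda\to\psi\bar\varphi\lambda.$$
Passing to the limit gives $m^{1/2}|x(t)|\le M\|\varphi x\|_\lambda$ for all analytic polynomials $x$. This fails for $x=y_n$ and large $n$. So (L) holds only on a countable union of closed nowhere dense sets. ∎

## 7. Appendix

We complete the proof of Lemma 4.4. Let $w\in A_\infty$, let $c\in\mathrm{VMO}\cap L^\infty$, and let $(x_n)$ be interior. Put
$$w_n(t):=n\int_{t-1/n}^{t+1/n}w\,d\lambda .$$
Since $w$ is doubling, $w_n(s)\le C(1+n|s-t|)^\kappa w_n(t)$ for some $\kappa$. By Mastroianni and Totik (2000, Theorem 3.1), the norms of $L^2(w)$ and $L^2(w_n)$ are uniformly equivalent on trigonometric polynomials of degree at most $n$. By doubling, the same holds for degree at most $3n$.

Let $\Phi_n(t):=n(1+n|t|)^{-\kappa-3}$. Then $\Phi_n*w_n\le Cw_n$ and $\Phi_n*w\le Cw_n$. By the Cauchy–Schwarz inequality, convolution with $\Phi_n$ is uniformly bounded on $L^2(w_n)$.

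Let $W_n$ be outer with $|W_n|^2=w_n$; both $W_n$ and $1/W_n$ are bounded. The functions $W_n$ and $W_nx_n$ are bounded in $H^2$, uniformly in $n$. Each Taylor coefficient of $W_nx_n$ tends to $0$, so $W_nx_n\to0$ weakly. By (D), the function $a_n:=P_-(cW_nx_n)/W_n$ satisfies
$$\|a_n\|_{w_n}\to0,\qquad cx_n-a_n\in H^2.$$
The same construction for $\bar c$ and $e_{n-1}\bar x_n$ gives $b_n$ with $\|b_n\|_{w_n}\to0$ such that $cx_n-b_n$ has no frequency above $n-1$.

Take smooth functions $\chi_1,\chi_2$, supported in $[-2,2/3]$ and $[1/3,3]$ respectively, whose sum is $1$ on $[0,1]$. Let $M_i$ be the Fourier multiplier $\chi_i(k/n)$, and put $M:=M_1+M_2$. By Poisson summation, their kernels are bounded by $C\Phi_n$. For $n\ge3$,
$$z_n:=M_1(cx_n-a_n)+M_2(cx_n-b_n)\in\mathcal P_n.$$
The difference $M(cx_n)-z_n=M_1a_n+M_2b_n$ has degree at most $3n$ and tends to $0$ in the norm of $L^2(w_n)$. Hence it tends to $0$ in $L^2(w)$.

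It remains to compare $M(cx_n)$ with $cx_n$. Since $Mx_n=x_n$, the Cauchy–Schwarz inequality gives
$$|cx_n-M(cx_n)|^2\le C\,\Omega_nQ_n,$$
where
$$\Omega_n(t):=\int\Phi_n(t-s)\,|c(t)-c(s)|^2\,ds,\qquad Q_n:=\Phi_n*|x_n|^2.$$
Divide $\mathbb T$ into $n$ equal arcs. On each arc, $Q_n$ varies by at most a constant factor. The functions $\Omega_n$ are uniformly bounded.

The $\lambda$-averages of $\Omega_n$ over the arcs tend to $0$ uniformly. Indeed, for fixed $R$, the range $|t-s|\le R/n$ contributes $o(1)$ because $c\in\mathrm{VMO}$, and the rest contributes $O(1/R)$. The $A_\infty$ condition says that $w(B)/w(I)\le C(\lambda(B)/\lambda(I))^\delta$ for subsets $B$ of arcs $I$. So by Chebyshev's inequality, the $w$-averages of $\Omega_n$ over the arcs also tend to $0$ uniformly. Therefore
$$\|cx_n-M(cx_n)\|_w^2\le o(1)\int Q_n\,w\,d\lambda\le o(1)\,\|x_n\|_{w_n}^2\to0.\qquad∎$$
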